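\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}{Problem}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The 4-canonical map of irregular threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irregular threefold of general type which is not fibred by surfaces with $K^2=1$ and $p_g=2$. We prove that $|4K_X+\alpha|$ is birational for all but finitely many $\alpha\in\Pic^0(X)$, and for every $\alpha$ if $\chi(\omega_X)>0$ or $P_2(X)\ge5$. This characterizes 4-canonical birationality for irregular threefolds with a Gorenstein minimal model. We also show that the 4-canonical map of every irregular threefold of general type is generically finite, while the 3-canonical map need not be.
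\end{abstract}

\maketitle

\section{Introduction}

\textbf{Conventions:} All varieties are projective over $\C$. We write $\phi_{|D|}$ for the map given by a linear system $|D|$, and $\phi_m=\phi_{|mK_X|}$. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$. A \textbf{$(1,2)$-surface} is a surface of general type whose minimal model has $K^2=1$ and $p_g=2$. If the Albanese image of $X$ is a curve, then this curve is smooth and the fibers are connected; we call a general one the \textbf{Albanese fiber}.

Pluricanonical maps of irregular varieties are studied by twisting with $\Pic^0(X)$ and multiplying sections. For threefolds the following is known.

\begin{Theorem}\label{known}
Let $X$ be a smooth threefold of general type with $q(X)>0$, and let $\alpha\in\Pic^0(X)$.

(1) \textup{(\cite{Ti}, \cite{JS})} If the Albanese image has dimension at least $2$, then $\phi_{|4K_X+\alpha|}$ is birational.

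(2) \textup{(\cite{CH} for $\chi(\omega_X)>0$, \cite{CCCJ} in general)} The map $\phi_5$ is birational.
\end{Theorem}

The number $5$ cannot be lowered, because $\phi_4$ is not birational on a threefold fibred by $(1,2)$-surfaces. It is an open problem to decide when this is the only obstruction; see \cite[Sec.~6]{CZ} and \cite[Sec.~4]{DB}. Those papers characterize the birationality of $\phi_4$ when $p_g\ge5$ and when the volume is very large, respectively. We treat irregular threefolds, with no assumption on $p_g$ or the volume.

\begin{Theorem}\label{main}
Let $X$ be a smooth threefold of general type with $q(X)>0$. If the Albanese image is a curve, assume that the Albanese fiber is not a $(1,2)$-surface.

(1) The map $\phi_{|4K_X+\alpha|}$ is birational for all but finitely many $\alpha\in\Pic^0(X)$.

(2) If $\chi(\omega_X)>0$ or $P_2(X)\ge5$, then it is birational for every $\alpha\in\Pic^0(X)$.
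\end{Theorem}

A Gorenstein minimal threefold of general type has $\chi(\omega)>0$ by \cite{Mi}. Hence we obtain

\begin{Corollary}
Let $X$ be an irregular threefold of general type with a Gorenstein minimal model. Then $\phi_4$ is not birational if and only if $X$ is birationally fibred by $(1,2)$-surfaces.
\end{Corollary}

For generic finiteness we get the optimal bound with no further hypothesis.

\begin{Theorem}\label{finite}
For every smooth irregular threefold $X$ of general type and every $\alpha\in\Pic^0(X)$, the map $\phi_{|4K_X+\alpha|}$ is generically finite. There is such a threefold with $P_3(X)=3$, for which $\phi_3$ is therefore not generically finite.
\end{Theorem}

We add three remarks.

(1) The main case is that of a fibration $f:X\to E$ onto an elliptic curve. The bundle $f_*\omega_X^4$ is ample, but its sections need not span a general fiber. So birationality does not pass directly from the fibers to $X$.

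(2) The closest earlier work is \cite{CCCJ}. We take from it the description of the varying fixed divisors of $|2K_X+P|$, which is related to \cite{BLNP}, and the argument that excludes involutions over $E$. The use of continuous generation comes from \cite{PP} and \cite{CH}. We add a slope estimate that excludes maps of degree at least $3$ on the fibers, and a study of the products of the varying fixed divisors.

(3) The 3-canonical map of a surface of general type is always generically finite. Theorem \ref{finite} thus shows that the bound for generic finiteness is worse for irregular threefolds than for surfaces, although the bounds for birationality agree.

Theorem \ref{main} does not decide whether $\alpha=0$ can be one of the finitely many exceptions. The following case remains open.

\begin{Problem}
Suppose that $q(X)=1$, $\chi(\omega_X)\le0$, $P_2(X)\le4$, and that $|2K_X+P|$ has a fixed divisor which varies with $P\in\Pic^0(X)$. Is $\phi_4$ birational when the Albanese fiber is not a $(1,2)$-surface?
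\end{Problem}

\section{Preliminaries}

\subsection{Vector bundles on an elliptic curve}
Let $E$ be an elliptic curve and $\hat E=\Pic^0(E)$. By \cite{At}, a vector bundle $V$ on $E$ is a direct sum of semistable bundles. Let $\mu_{\min}(V)$ be the least of their slopes. Then $V$ is ample if and only if $\mu_{\min}(V)>0$, if and only if $H^1(V\otimes P)=0$ for all $P\in\hat E$. In that case $h^0(V)=\deg V$.

\begin{Lemma}\label{bundle}
Let $V$ be an ample vector bundle on $E$.

(1) For every infinite set $I\subset\hat E$, the map $\bigoplus_{P\in I}H^0(V\otimes P)\otimes P^{-1}\to V$ is surjective.

(2) The sections of $V$ generate a subsheaf of rank at least $\min\{1,\mu_{\min}(V)\}\cdot\rk V$.
\end{Lemma}

\begin{proof}
(1) Let $V'$ be the kernel of a surjection $V\to\C_t$, where $t\in E$. A nonzero quotient bundle of $V'$ of degree $d$ extends to a quotient sheaf of $V$ of the same rank and of degree $d+1$. Hence $d\ge0$. So $H^1(V'\otimes P)=0$ for all but finitely many $P$, and for these $P$ the map $H^0(V\otimes P)\to\C_t$ is onto.

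(2) We may assume that $V$ is semistable. If its slope exceeds $1$, it is globally generated. Otherwise every semistable summand of the generated subsheaf is globally generated of slope at most $1$, and is therefore trivial. The subsheaf then has rank $h^0(V)=\deg V$.
\end{proof}

\subsection{Results on surfaces}\label{surf}
Let $F$ be a smooth surface of general type and $F_0$ its minimal model. Let $K_0$ be the pull-back of $K_{F_0}$ to $F$, and put
$$k=K_0^2,\qquad p=P_2(F)=k+\chi(\cO_F)\ge k+1 .$$
We need the following facts; see \cite[Chap.~VII]{BHPV} and \cite[Sec.~2.1]{BCP}.

\begin{enumerate}
\item[(S1)] The map $\phi_{|4K_F|}$ is generically finite. It is birational unless $F$ is a $(1,2)$-surface.
\item[(S2)] If $p\ge3$, then $\phi_{|2K_F|}$ is generically finite \cite{Xi}. If $p=2$, then a general member of the moving part of $|2K_F|$ is irreducible of geometric genus $3$ or $4$ \cite{CP}.
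\item[(S3)] The system $|2K_{F_0}|$ is free if $k\ge5$ or $p_g>0$. In particular it is free if $p\ge6$.
\item[(S4)] If $k\ge10$ and $\phi_{|2K_F|}$ is not birational, then $F_0$ has a fibration by curves of genus $2$ \cite{Re}.
\end{enumerate}

The fibration in (S4) is unique. Indeed, fibers $G_1,G_2$ of two such fibrations would satisfy $(G_1+G_2)^2\ge2$ and $K_{F_0}\cdot(G_1+G_2)=4$, so $k\le8$ by the Hodge index theorem.

\begin{Theorem}[\cite{La}, Thm.~0.1; see also \cite{CCCJ}, Thm.~2.3]\label{langer}
Let $D$ be a nef $\mathbb Q$-divisor on a smooth surface $T$ with $D^2>8$. Let $x\ne y$ be points which are not base points of $|K_T+\lceil D\rceil|$ and are not separated by it. Then there is an effective divisor $C$ through $x$ and $y$ with
$$D\cdot C\le\frac{4}{1+\sqrt{1-8/D^2}} .$$
In particular, $D\cdot C<3$ if $D^2>9$.
\end{Theorem}

\subsection{Results on fibrations over an elliptic curve}\label{setup}
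Let $X$ be a smooth threefold of general type whose Albanese map is a fibration $f:X\to E$ onto an elliptic curve. Let $F$ be a general fiber, with the notation of Sec.~\ref{surf}. We identify $\Pic^0(X)$ with $\hat E$. The bundles $V_m=f_*\omega_X^m$ are ample for $m\ge2$, by Kawamata--Viehweg vanishing on a minimal model (see \cite{CH}).

We are free to blow up $X$, so we assume the following.
\begin{itemize}
\item There is a morphism $\pi:X\to X_0$ to a minimal model. Write $\bar K=\pi^*K_{X_0}$ and $K_X=\bar K+A$. Then $\bar K$ is nef and big, $A\ge0$ and $\bar K|_F\equiv K_0$.
\item The image of $f^*V_2\to\omega_X^2$ is a line bundle $\cO_X(N)$. Write $2K_X=N+Z$. Then $2\bar K-N=Z-2A$ is effective.
\item The divisor $A+Z$ has simple normal crossing support.
\end{itemize}
Let $\Sigma$ be the image of $X\to\PP(V_2)$. Its fiber $\Sigma_F$ is the bicanonical image of $F$. Since $N$ is the pull-back of the tautological class, $N-\mu_{\min}(V_2)F$ is nef.

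We say that $X$ is \emph{of type I} if a general point $x\in X$ is not a base point of $|2K_X+P|$ for any $P\in\hat E$. Equivalently, $V_{2,x}:=f_*(\mathcal I_x\otimes\omega_X^2)$ is ample. In this case $P_2(X)=\deg V_{2,x}+1\ge2$. Otherwise $X$ is \emph{of type II}.

\begin{Proposition}[\cite{CCCJ}, Sec.~4]\label{uniform}
Let $X$ be of type II. After blowing up $X$, there are a free linear system $|H|$, an effective divisor $Z'$, and a prime divisor $\mathcal B\subset X\times\hat E$ dominating both factors, whose fibers $B_P$ satisfy
$$B_P\sim B_0+P,\qquad |2K_X+P|=|H|+B_P+Z'\qquad\text{for all }P\in\hat E .$$
For general $P$ the divisor $B_P$ is prime.
\end{Proposition}

In this situation put $B=B_0$ and $h=h^0(H)=P_2(X)$, and let $r$ be the degree of $\mathcal B\to X$. We may assume that
$$\delta:X\to\Sym^r\hat E,\qquad \delta(x)=\{P\mid x\in B_P\}$$
is a morphism. Then $B_P=\delta^*\Xi_P$, where $\Xi_P$ is the ample divisor of cycles containing $P$.

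The sum map $s:\Sym^r\hat E\to\hat E$ is the projective bundle of a stable bundle $\mathcal E$ of rank $r$ and degree $1$. Its tautological class is $\Xi_0$, and $\Xi_P-\Xi_0\sim s^*([P]-[0])$ \cite{CC}. Since $B_P\sim B+P$, the map $s\circ\delta$ is $f$ followed by an isomorphism $E\cong\hat E$, which we use to identify the two curves. Thus
\begin{equation}\label{sum}
f(x)=\sum_{P\in\delta(x)}P .
\end{equation}
The multiplication map $\mathcal E\otimes H^0(H)\to V_2$ is a map of ample bundles, and it is bijective on sections after every twist by $P$. By \cite{Mu} it is an isomorphism:
\begin{equation}\label{tensor}
\mathcal E\otimes H^0(H)\cong V_2 .
\end{equation}
In particular $N\sim B+H$, $Z'=Z$ and $p=rh$.

\section{The main theorem}

Suppose first that the Albanese map is a fibration $f$ onto a curve $C$ of genus $b\ge2$. The bundle $f_*\omega_{X/C}^4$ is nef \cite{Vi}, so all Harder--Narasimhan slopes of $f_*\omega_X^4\otimes\alpha$ are at least $8b-8>2b$. Its sections therefore surject onto the sum of any two of its fibers. By (S1), the assertions on $|4K_X+\alpha|$ in Theorems \ref{main} and \ref{finite} hold for every $\alpha$.

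By Theorem \ref{known}\,(1), we may now assume that we are in the situation of Sec.~\ref{setup}.

\subsection{The field of the 4-canonical map}
Let $R_\alpha\subset\C(X)$ be the field generated by the ratios of sections of $4K_X+\alpha$, and put $R'_\alpha=R_\alpha\cdot\C(E)$. We study the two extensions $R_\alpha\subset R'_\alpha\subset\C(X)$ separately.

\begin{Proposition}\label{products}
For every $\alpha$, the field $R'_\alpha$ contains $\C(\Sigma)$ and is algebraic over $R_\alpha$. Moreover:

(1) if $X$ is of type I, then $R_\alpha=R'_\alpha$;

(2) if $X$ is of type II, then only finitely many $\alpha$ satisfy $R_\alpha\ne R'_\alpha=\C(X)$.
\end{Proposition}

\begin{proof}
Let $X$ be of type I. Let $x,y$ be points of a suitable dense open set which are not separated by $|4K_X+\alpha|$. Let $u\in H^0(2K_X+P)$ vanish at $x$, and choose $v\in H^0(2K_X+\alpha-P)$ with $v(y)\neq0$. Then $uv$ vanishes at $x$, hence at $y$, and so $u(y)=0$. By Lemma \ref{bundle}\,(1), $V_{2,x}\subset V_{2,y}$. Both have colength one in $V_2$, so $x$ and $y$ have the same image in $\PP(V_2)$. Hence $R_\alpha\supset\C(\Sigma)\supset\C(E)$.

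Let $X$ be of type II, and let $x$ be its generic point. Write $\delta(x)=\{P_1,\dots,P_r\}$ over the splitting field $\Omega=\C(X)(P_1,\dots,P_r)$. Since $\mathcal B$ is prime, the $P_i$ are distinct and $\mathrm{Gal}(\Omega/\C(X))$ permutes them transitively. It follows that
\begin{equation}\label{nonconst}
\textstyle\sum n_iP_i\ \text{ is nonconstant if the integers $n_i\ge0$ are not all zero.}
\end{equation}
Indeed, by \eqref{sum} the sum of the Galois conjugates of $\sum n_iP_i$ is a positive multiple of $f(x)$. In particular the $2r$ points $P_i$, $\alpha-P_i$ are distinct.

The system $|4K_X+\alpha|$ contains all the divisors
$$H_1+H_2+B_P+B_{\alpha-P}+2Z,\qquad H_1,H_2\in|H|,\quad P\in\hat E .$$
So $R_\alpha$ contains the function field of the image of $\phi_{|H|}$. Let $\tau$ be an automorphism of $\overline\Omega$ over $R_\alpha$. The $\overline\Omega$-points $x$ and $\tau x$ lie on the same members of $|4K_X+\alpha|$ defined over $\overline\Omega$. Hence $\tau$ permutes the $2r$ points $P_i$, $\alpha-P_i$, and it respects their division into $r$ pairs.

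Thus there is a subset $I\subset\{1,\dots,r\}$ such that $\delta(\tau x)$ is obtained from $\delta(x)$ by replacing $P_i$ with $\alpha-P_i$ for $i\in I$. Then
$$f(\tau x)-f(x)=\sum_{i\in I}(\alpha-2P_i).$$
This takes finitely many values, so $\C(E)$ is algebraic over $R_\alpha$. If $\tau$ also fixes $\C(E)$, then $I=\emptyset$ by \eqref{nonconst}. In that case $\tau$ fixes $\delta(x)$ and $\phi_{|H|}(x)$, so it fixes $\C(\Sigma)$ by \eqref{tensor}. This proves $\C(\Sigma)\subset R'_\alpha$.

Finally suppose that $R_\alpha\ne R'_\alpha=\C(X)$. By \eqref{sum}, $\Omega=R_\alpha(P_1,\dots,P_r)$, so every $\tau$ preserves $\Omega$. Some $\tau$ moves $f(x)$, and for this $\tau$ we have $I\neq\emptyset$. Therefore $\alpha=P_i+\tau(P_j)$ for some $i,j$ and some $\tau\in\mathrm{Aut}(\Omega/\C)$. The field $\Omega$ does not depend on $\alpha$. It is the function field of a variety of general type, so its automorphism group is finite. This proves (2).
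\end{proof}

The next proposition deals with the restriction to the fibers. We prove it in Sec.~\ref{post}.

\begin{Proposition}\label{fiber}
For every $\alpha$, the extension $R'_\alpha\subset\C(X)$ is finite. If $F$ is not a $(1,2)$-surface, then $R'_\alpha=\C(X)$ for all but finitely many $\alpha$, and for every $\alpha$ when $P_2(X)\ge2$.
\end{Proposition}

\subsection{Separating the fibers}

\begin{Proposition}\label{separate}
Let $X$ be of type II with $h=P_2(X)\ge5$. If $R'_\alpha=\C(X)$, then $R_\alpha=\C(X)$.
\end{Proposition}

\begin{proof}
Suppose not. Then $\phi_{|4K_X+\alpha|}$ is generically finite, and a very general fiber contains two points $x\ne y$, each very general in $X$. We have $f(x)\ne f(y)$ because $R'_\alpha=\C(X)$, and $\phi_{|H|}(x)=\phi_{|H|}(y)$ by the previous proof. Since $p=rh\ge5$, the divisor $N$ is big by (S2), and $k\ge2$ by Noether's inequality.

\smallskip
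\emph{Case 1: $|H|$ is composed with a pencil.}
By \eqref{tensor}, $H$ is not trivial on $F$. As $f$ is the Albanese map, the pencil is therefore a fibration $g:X\to\PP^1$ whose general fiber $T$ dominates $E$, and $H\sim(h-1)T$.

For general $P$ the bundle $g_*(\omega_X\otimes P)$ has rank $h^0(K_T+P)\ge\chi(\omega_T)>0$. Its twist by $\cO(2)$ is globally generated, by Koll\'ar's vanishing theorem \cite[Thm.~10.19]{Ko2}. Hence, for general $P$, the system $|K_X+2T+P|$ has a member which misses $y$.

By \eqref{sum} there is $P_0\in\delta(x)\setminus\delta(y)$. For general $P$, choose
$$D_1\in|K_X+2T+P|,\qquad D_2\in|K_X+2T+\alpha-P_0-P|,$$
both missing $y$. Then $B_{P_0}+D_1+D_2+(h-5)T+Z$ is a member of $|4K_X+\alpha|$ which contains $x$ but not $y$. This is a contradiction.

\smallskip
\emph{Case 2: $|H|$ is not composed with a pencil.}
Let $T$ be a general member of $|H|$ through $x$. It is a general member of $|H|$, so it is smooth and irreducible, and it contains $y$. Put $D=(\bar K+B+\alpha)|_T$. By Kawamata--Viehweg vanishing, the restriction map
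$$H^0(X,K_X+\lceil\bar K\rceil+N+\alpha)\to H^0(T,K_T+\lceil D\rceil)$$
is onto. Also $2N\le K_X+\lceil\bar K\rceil+N\le4K_X$. So $x$ and $y$ are not base points of $|K_T+\lceil D\rceil|$ and are not separated by it. We show that this contradicts Theorem \ref{langer}.

Let $\ell$ be an irreducible curve through a very general point of $X$. Its normalization $\tilde\ell$ has genus at least $2$. If $B\cdot\ell=1$, then $P\mapsto B_P|_{\tilde\ell}$ defines a nonconstant map $\hat E\to\tilde\ell$, which is impossible. Hence
\begin{equation}\label{two}
B\cdot\ell=0\quad\text{or}\quad B\cdot\ell\ge2 .
\end{equation}
If $B\cdot\ell\ge2$, then $(\bar K+B)\cdot\ell\ge\frac32B\cdot\ell\ge3$. If $B\cdot\ell=0$, then $\delta$ contracts $\ell$, so $\ell$ is a moving curve in a fiber of $f$. In this case $K_0\cdot\ell\ge2$. Otherwise its image in $F_0$ would have canonical degree $1$ and odd, hence positive, self-intersection, which contradicts $k\ge2$ by the Hodge index theorem.

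Since $f(x)\ne f(y)$, every effective divisor $C$ on $T$ through $x$ and $y$ therefore satisfies $D\cdot C\ge3$. It remains to prove that $D^2>9$.

Suppose $r=1$. Then $B\equiv F$ and $H|_F\sim N|_F$. A general $C\in|N|_F|$ has $C^2\ge2(p-2)\ge6$ by Clifford's theorem. So $K_0\cdot C\ge4$ by the Hodge index theorem, and
$$D^2=2\bar K\cdot H\cdot F+\bar K^2\cdot H\ge\tfrac52K_0\cdot C\ge10 .$$

Suppose $r\ge2$. The divisors $\bar K+B$ and $\frac12(3B+H)$ are nef, and their difference is numerically equivalent to an effective divisor. So
\begin{equation}\label{Dsq}
4D^2\ge9B^2H+6BH^2+H^3 .
\end{equation}
By \eqref{tensor}, $\delta$ is not constant on $F$, so $\dim\delta(X)\ge2$. If $\dim\delta(X)=3$, then $B$ is big and $B^2H>0$. If $\dim\delta(X)=2$, then $H$ has positive degree on a general fiber of $\delta$, because $B+H$ is big; again $B^2H>0$. Applying \eqref{two} to the components of $B_P\cap H'$, for very general $P$ and $H'\in|H|$, gives $B^2H\ge2$.

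If the image of $\phi_{|H|}$ is a surface, it has degree at least $h-2\ge3$. Then $H^2$ is a sum of at least three moving curves, and $B$ is positive on each. So $BH^2\ge6$ by \eqref{two}. If the image is a threefold, it has degree at least $h-3\ge2$. As $X$ is not birational to a quadric, $H^3\ge3$. Then $(BH^2)^2\ge(B^2H)(H^3)\ge6$, so $BH^2\ge3$. In both cases \eqref{Dsq} gives $4D^2>36$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) follows from Propositions \ref{products} and \ref{fiber}. If $X$ is of type I, then $P_2(X)\ge2$, and the same propositions give $R_\alpha=\C(X)$ for every $\alpha$. If $X$ is of type II and $P_2(X)\ge5$, we use Propositions \ref{fiber} and \ref{separate}.

It remains to see that $X$ is of type I when $\chi(\omega_X)>0$. By \cite{Ko1}, $R^2f_*\omega_X=\cO_E$ and $R^1f_*\omega_X$ is nef. So $\deg f_*\omega_X\ge\chi(\omega_X)>0$, and $|K_X+Q|\ne\emptyset$ for all $Q\in\hat E$. Let $x$ be a general point and $P\in\hat E$. For general $Q$, both $|K_X+Q|$ and $|K_X+P-Q|$ have members missing $x$. Hence $x$ is not a base point of $|2K_X+P|$. \qed

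\subsection{Proof of Proposition \ref{fiber}}\label{post}
Put $e=[\C(X):R'_\alpha]$ and $\mu=\mu_{\min}(V_2)$. If $p\ge3$, then $e$ is finite by Proposition \ref{products} and (S2). For $p=2$ this is shown in Step 4. The assumption that $F$ is not a $(1,2)$-surface plays no role in these two arguments, and we make it from now on.

\smallskip
\textbf{Step 1:} \emph{No nontrivial birational involution of $X$ fixes $R'_\alpha$ pointwise. In particular $e\ne2$.}

We argue as in \cite[Prop.~3.1]{CCCJ}. Such an involution acts over $E$, so it splits $V_4=V^+\oplus V^-$ into eigenbundles. Both are nonzero by (S1), and both are ample. So $V^+\otimes\alpha$ and $V^-\otimes\alpha$ have nonzero sections. Their ratio is an anti-invariant element of $R_\alpha$.

\smallskip
\textbf{Step 2:} \emph{If $p\ge3$, then $e=1$ for all but finitely many $\alpha$.}

There are finitely many fields between $\C(\Sigma)$ and $\C(X)$. Suppose that one of them, $R$, equals $R'_\alpha$ for infinitely many $\alpha$. Fix $0\ne u\in H^0(2K_X)$, and trivialize these $\alpha$ at the generic point of $E$. Each $H^0(4K_X+\alpha)$ contains a nonzero product of two twisted bicanonical sections, which lies in $\C(\Sigma)u^2$. Hence $H^0(4K_X+\alpha)\subset Ru^2$. By Lemma \ref{bundle}\,(1), these spaces span the generic fiber of $V_4$. So $R=\C(X)$ by (S1).

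\smallskip
\textbf{Step 3:} \emph{A lower bound for the number of sections on a bicanonical curve.}

For small rational $\epsilon>0$ put
$$\Theta=\epsilon A+\tfrac{1-\epsilon}2Z,\qquad L=K_X-\lfloor\Theta\rfloor,\qquad M=K_X+L+N .$$
The divisor $L$ does not depend on $\epsilon$, and
\begin{equation}\label{L}
L\equiv\epsilon\bar K+\tfrac{1-\epsilon}2N+\{\Theta\},\qquad N\le K_X+L\le2K_X .
\end{equation}
In particular $2N\le M\le4K_X$. We claim that $\mathcal T=f_*\cO_X(M)$ satisfies
\begin{equation}\label{slope}
\mu_{\min}(\mathcal T)\ge\tfrac32\mu .
\end{equation}

Let $\rho:E'\to E$ be an isogeny of degree $d$, and let $\mathfrak d$ be a divisor on $E'$ of degree $\lfloor\frac{3-\epsilon}2\mu d\rfloor$. Since $N-\mu F$ is nef, the divisor $L+N-\{\Theta\}-\mathfrak d$ is nef and big on $X\times_EE'$. Kawamata--Viehweg vanishing gives $H^1(E',\rho^*\mathcal T(-\mathfrak d))=0$. Thus $d\,\mu_{\min}(\mathcal T)\ge\deg\mathfrak d$. Letting $d\to\infty$ and $\epsilon\to0$ proves \eqref{slope}.

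Let $\mathcal S\subset\mathcal T$ be the saturation of the image of $\Sym^2V_2$, and let $\mathcal Q=\mathcal T/\mathcal S$. The bundle $\mathcal S$ is ample, so every section of $\mathcal Q\otimes\alpha$ lifts to $\mathcal T\otimes\alpha$. Fix $0<\lambda\le\min\{1,\frac32\mu\}$. By \eqref{slope} and Lemma \ref{bundle}\,(2), these sections generate a subsheaf of rank at least $\lambda\rk\mathcal Q$.

Let $C$ be a general member of the free system $|N|_F|$. It is smooth and irreducible by (S2). By \eqref{L} and vanishing there is an exact sequence
$$0\to H^0(F,N|_F)\to H^0(F,M|_F)\to H^0(C,K_C+L|_C)\to0 ,$$
and the image of the first term lies in the fiber of $\mathcal S$. Let $U$ be the image of $H^0(F,N|_F)$ in $H^0(C,N|_C)$, so that $\dim U=p-1$. Let $U^2$ be the span of the products of two elements of $U$. Then the fiber of $\mathcal Q$ is $H^0(K_C+L|_C)/U^2$.

Let $W\subset H^0(K_C+L|_C)$ be spanned by $U^2$ and the image of $H^0(X,M+\alpha)$. Put
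$$u=\dim U^2,\qquad w=\dim W,\qquad n=h^0(K_C+L|_C).$$
We have proved
\begin{equation}\label{key}
w-u\ge\lambda(n-u).
\end{equation}
By \eqref{L}, $L\cdot C>0$ and $L\cdot C\ge\frac12C^2$. Hence
\begin{equation}\label{n}
n=g(C)-1+L\cdot C=\tfrac12\bigl(\deg(K_C+L|_C)+L\cdot C\bigr).
\end{equation}
Finally, $\mathcal S\otimes\alpha$ has a nonzero section and $\C(\Sigma)\subset R'_\alpha$. So all ratios of elements of $W$ are restrictions of functions in $R'_\alpha$.

\smallskip
\textbf{Step 4:} \emph{If $p=2$, then $e=1$ for every $\alpha$.}

Here $C$ is a general fiber of $X\to\Sigma$, $g(C)\in\{3,4\}$ and $u=1$. Since $\mu\ge\frac12$, we may take $\lambda=\frac34$. Then $w-1\ge\frac34(n-1)>0$. So $W$ defines a nonconstant map of $C$, and $e$ is finite. This map has degree at least $e$, whence
$$e(w-1)\le\deg(K_C+L|_C)=2n-L\cdot C .$$
Suppose $e\ge3$. Then $\frac94(n-1)\le2n-L\cdot C$, that is, $g(C)+5L\cdot C\le10$. So $L\cdot C=1$ and $n=g(C)$. For $n=3$ we have $w-1\ge2$, and the displayed inequality gives $6\le5$. For $n=4$ we have $w-1\ge3$, and it gives $9\le7$. Hence $e\le2$, and $e=1$ by Step 1.

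\smallskip
\textbf{Step 5:} \emph{If $p\ge3$ and $P_2(X)\ge2$, then $e=1$ for every $\alpha$.}

By Step 1 it suffices to exclude $e\ge3$, so assume $e\ge3$. The ample bundle $V_2$ has rank $p$ and degree at least $2$, so $\mu\ge1/(p-1)$. We take
$$\lambda=\frac3{2(p-1)} .$$
Let $Y$ be a smooth model of $R'_\alpha$ with a morphism to $\Sigma$. Let $Y_F$ be its fiber corresponding to $F$, and let $\Lambda$ be the pull-back to $Y_F$ of the hyperplane class of $\Sigma_F$. Then $C$ maps with degree $e$ onto a smooth curve $\Gamma\in|\Lambda|$. Put $\gamma=\Lambda^2$, so that $C^2=e\gamma$ and $\gamma\ge p-2$.

The moving part of $W$ is the pull-back of a free system on $\Gamma$, of degree $m$ say. Since $U^2\subset W$, we have $m\ge2\gamma$. Since $W$ comes from $H^0(F,4K_0)$, we have $em\le4K_0\cdot C\le8k$. Also $em\le\deg(K_C+L|_C)$. Together with \eqref{n} this gives
\begin{equation}\label{bounds}
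w\le m+1,\qquad m\le\tfrac83(p-1),\qquad n\ge\tfrac14(6m+3\gamma),\qquad u\ge2p-3 .
\end{equation}
By \eqref{key}, $w\ge\lambda n+(1-\lambda)u$. For $p\le5$ this contradicts \eqref{bounds}:
\begin{itemize}
\item If $p=3$, then $w\ge\frac98m+\frac{21}{16}>m+1$.
\item If $p=4$, then $m\le8$ and $w\ge\frac34m+\frac{13}4>m+1$.
\item If $p=5$, then $m\le10$. For $m\le9$ we get $w\ge\frac9{16}m+\frac{167}{32}>m+1$. For $m=10$ we get $n\ge18$ and $w\ge\frac{89}8>11$.
\end{itemize}

Let $p\ge6$. By (S3), $C\sim2K_0$. So $e\gamma=4k$ and $m=2\gamma$, and $W$ is identified with a subspace of $H^0(\Gamma,2\Lambda|_\Gamma)$. Moreover
$$\gamma\le\tfrac43k\le\tfrac43(p-1)<2(p-2).$$
Since $\deg\Sigma_F\ge p-2$, the map $Y_F\to\Sigma_F$ is birational. That is, $R'_\alpha=\C(\Sigma)$.

Thus $U$ maps $\Gamma$ birationally onto a nondegenerate curve of degree $\gamma\le2p-5$ in $\PP^{p-2}$. By Clifford's theorem $\Lambda|_\Gamma$ is nonspecial. By the general position theorem \cite[Chap.~III]{ACGH}, a general hyperplane section of this curve imposes $\gamma$ independent conditions on quadrics, so $u\ge\gamma+p-1$. Writing $c=w-u$ and $g=g(\Gamma)$, we get
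$$c\le\gamma+2-p-g=h^0(\Lambda|_\Gamma)-(p-1)\le q(Y_F)\le g .$$
The last two inequalities hold because $h^0(Y_F,\Lambda)=p$ and $H^1(Y_F,-\Lambda)=0$. It follows that
\begin{equation}\label{c}
2c\le\gamma+2-p\le\tfrac13k+1 .
\end{equation}

On the other hand, $\gamma\ge p-2+c$, so \eqref{bounds} gives
$$n-u=n-w+c\ge\tfrac74\gamma-1+c\ge\tfrac14(7p-18+11c).$$
Now \eqref{key} yields $(8p-41)c\ge21p-54$, and hence $c\ge3$. By \eqref{c}, $k\ge15$.

The bicanonical map of $F$ has degree $e>1$. By (S4), the minimal model of the geometric generic fiber of $f$ has a unique genus $2$ fibration. By uniqueness its hyperelliptic involution is defined over $\C(E)$, so it is a birational involution of $X$. The bicanonical map of a genus $2$ curve factors through the hyperelliptic involution. Hence this involution fixes $\C(\Sigma)=R'_\alpha$ pointwise, contradicting Step 1. \qed

\subsection{Proof of Theorem \ref{finite}}
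By Propositions \ref{products} and \ref{fiber}, $\C(X)$ is algebraic over $R_\alpha$ for every $\alpha$. This is the first assertion. The second is proved in the next section. \qed

\section{Example}

We construct a threefold $X$ of general type with $q(X)=1$ and $P_3(X)=3$. Let
\begin{itemize}
\item $\mathcal E$ be a stable bundle of rank $3$ and degree $1$ on an elliptic curve $E$;
\item $\rho:E'\to E$ be an isogeny of degree $7$, and $t$ the translation by a generator of its kernel;
\item $\mathcal M_0$ be a line bundle of degree $2$ on $E'$, and $\mathcal M_i=(t^i)^*\mathcal M_0$ for $i\in\mathbb Z/7$.
\end{itemize}
The $\mathcal M_i$ are pairwise non-isomorphic. The bundle $\mathcal E'=\rho^*\mathcal E$ is semistable of slope $7/3$. Since $\deg(\mathcal E'\otimes\mathcal M_0^{-1})=1$, there is a nonzero map $\mathcal M_0\to\mathcal E'$, and its translates are maps $\mathcal M_i\to\mathcal E'$. They define divisors
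$$D_i\equiv\xi-2F'\quad\text{on }\ \PP=\PP(\mathcal E'),$$
which are permuted by $t$. Here $\xi$ is the tautological class and $F'$ is a fiber. The class $\xi$ is ample, $\xi^3=7$, and $K_\PP\equiv-3\xi+7F'$.

We claim that $\sum D_i$ has simple normal crossings. A subsheaf of $\mathcal E'$ of rank $1$ or $2$ has slope at most $2$. Consider the map to $\mathcal E'$ from a sum of at most three distinct $\mathcal M_i$. If it were not injective, its image would have slope exactly $2$, and so would its kernel. The kernel would then be a sum of some of the $\mathcal M_i$, which is absurd. So the map is injective.

By the same slope bound, $\mathcal M_i$ and $\mathcal M_i\oplus\mathcal M_j$ are subbundles. Hence each $D_i$ is smooth, and $D_i$ and $D_j$ meet transversally along a section. The determinant of $\mathcal M_i\oplus\mathcal M_j\oplus\mathcal M_l\to\mathcal E'$ has a single simple zero $z_{ijl}$. So $D_i,D_j,D_l$ meet transversally in one point, which lies over $z_{ijl}$. Since
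$$\cO(z_{ijl})\cong\det\mathcal E'\otimes(\mathcal M_i\otimes\mathcal M_j\otimes\mathcal M_l)^{-1},$$
we have $z_{ijl}\ne z_{ijl'}$ for $l\ne l'$. So no four of the divisors meet, and the claim follows.

Let $\mathcal C\subset\mathbb F_2^{\mathbb Z/7}$ be a cyclic simplex code. It has dimension $3$, its nonzero words have weight $4$, and the seven coordinates are the seven nonzero linear forms on $\mathcal C$. For $v\in\mathcal C$ the divisor $D_v=\sum_{v_i=1}D_i$ is divisible by $2$ in $\Pic(\PP)$.

Let $\mathcal A\subset\C(\PP)^*/\C(\PP)^{*2}$ be the finite group of classes of functions whose divisor is congruent modulo $2$ to some $D_v$. The surjection $\mathcal A\to\mathcal C$ is $\mathbb Z/7$-equivariant. By Maschke's theorem it has an equivariant section, with image $\mathcal A_0$. Let $\nu:Y'\to\PP$ be the normalization of $\PP$ in $\C(\PP)(\sqrt{\mathcal A_0})$.

This is a $(\mathbb Z/2)^3$-cover branched along $\sum D_i$, and the inertia groups of the $D_i$ are distinct of order $2$. So $Y'$ is smooth, except over the triple points where the three inertia generators add up to zero. There it has the terminal singularity $\C^3/\{\pm1\}$. Moreover
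$$K_{Y'}\equiv\nu^*\Bigl(K_\PP+\tfrac12\sum D_i\Bigr)\equiv\tfrac12\nu^*\xi$$
is ample. A general fiber of $Y'\to E'$ is a Campedelli surface, with $K^2=2$ and $p_g=q=0$.

Since $\mathcal A_0$ is invariant, $Y'$ is Galois over $\PP(\mathcal E)$, with a group of order $56$. A Sylow $7$-subgroup covers the translations $t^i$, so it acts freely. Let $X$ be a resolution of the quotient of $Y'$ by this subgroup. Then $X$ is of general type, $q(X)=1$, and $X\times_EE'$ is a resolution of $Y'$.

The sheaf $\nu_*\cO(3K_{Y'})$ is a sum of line bundles $\mathcal L_v$, $v\in\mathcal C$. Near a general point of $D_i$ the cover is $x=z^2$, and $(dz)^3=\frac18z^{-3}(dx)^3$. Hence
$$\mathcal L_v\equiv3K_\PP+\tfrac32\sum_{v_i=1}D_i+\sum_{v_i=0}D_i\equiv
\begin{cases}3F',&v\ne0,\\-2\xi+7F',&v=0.\end{cases}$$
So $P_3(Y')=21$. Since $V_3$ is ample, $P_3(Y')=\deg\rho^*V_3=7P_3(X)$. Therefore $P_3(X)=3$.

\end{document}
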